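\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Schur test for average radial integrability]
{A Schur test for the Bergman projection on average radial integrability spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Aguilar-Hern\'andez, Contreras and
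Rodr\'iguez-Piazza: for $1<p,q<\infty$, the Bergman projection is bounded from
$L^q(\T,L^p[0,1])$ onto the space $RM(p,q)$ of analytic functions with average
radial integrability, and the dual of $RM(p,q)$ is $RM(p',q')$. The proof is a
Schur test in which the functions are first normalized on each radius. It uses
H\"older's inequality and the scalar maximal theorem for Poisson integrals. No
decomposition of the kernel and no vector-valued inequality is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1964, Zaharjuta and Judovi\v{c} \cite{ZJ} proved that the Bergman projection
is bounded on $L^p(\D)$ for $1<p<\infty$, and so identified the dual of the
Bergman space $A^p$. Ten years later, Forelli and Rudin \cite{FR} gave the
argument that is now standard, a Schur test with a power of $1-|z|$. Accounts of
this theory can be found in the books \cite{DS,HKZ}.

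The problem is more delicate when one takes an $L^p$ norm along each radius and
then an $L^q$ norm with respect to the angle. The resulting spaces of analytic
functions, denoted by $RM(p,q)$, were studied by Aguilar-Hern\'andez, Contreras
and Rodr\'iguez-Piazza \cite{ACR}. Their main result
\cite[Theorem 4.3 and Corollary 4.8]{ACR} says that, for $1<p,q<\infty$, the
Bergman projection is bounded from $L^q(\T,L^p[0,1])$ onto $RM(p,q)$ and that
$RM(p,q)^*\cong RM(p',q')$. They also show that the projection is unbounded when
either exponent is $1$ or $\infty$.

The proof in \cite{ACR} replaces the Bergman kernel by a succession of piecewise
defined kernels, sums over dilations of the last one, applies a maximal operator
in the radial variable, discretizes, and concludes with the vector-valued
maximal inequality of Fefferman and Stein \cite{FS}. Aguilar-Hern\'andez, Mas,
Pel\'aez and R\"atty\"a \cite{AMPR} extended the theorem to radial weights,
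starting from the same kind of reduction of the kernel. They also point to an
earlier result of Ortega and F\`abrega \cite[Proposition 2.8]{OF}, in the setting
of Triebel--Lizorkin spaces. Weighted inequalities and extrapolation provide
another approach to estimates of this type; see \cite{CFO} for a related problem
with inner exponent $2$.

The purpose of this paper is to show that the Schur test is enough, after one
modification. In the bilinear form associated with the kernel, we divide each of
the two functions by its norm on each radius, and we move these norms into the
measure. Since $|1-z\overline w|^{-2}$ is a multiple of the Poisson kernel on
each circle, the two Schur integrals are then bounded by the maximal functions of
these norms. The same few lines cover all $1<p,q<\infty$.

The ingredients are classical. The radial test function is that of \cite{FR},
and the normalization is a factorization of the kind used by Calder\'on
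\cite{Cal} for Banach lattices. The idea that a scalar maximal theorem controls
linear averages in $L^q(\ell^p)$ goes back to Stein's inequality for conditional
expectations \cite[Chapter IV]{Stein}. For convolution operators, see
\cite[Theorem 4.7]{NVW} and \cite[Section 3.2]{GLV}, where the case
$\ell^\infty$ comes from a maximal theorem and the case $\ell^1$ from duality.
The two factors in \eqref{eq:holder} below correspond to these two cases. Our
contribution is to combine these ideas into a single Schur test on the Bergman
kernel itself, an argument that we have not found in the literature.

In Section 2 we define the spaces and state the two classical theorems that we
quote. In Section 3 we prove the boundedness of the projection
(Theorem~\ref{thm:main}) and deduce the duality (Corollary~\ref{cor:dual}). No
result of \cite{ACR} is used.

Throughout, points of the unit disc $\D$ are written as $z=re^{i\theta}$ and
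$w=se^{i\varphi}$. Functions on the circle $\T$ are regarded as functions of the
angle, and $\|\cdot\|_q$ is the norm of $L^q(\T,d\theta/2\pi)$. The conjugate
exponent of $p$ is $p'$. We use the two probability measures
\[
dm(z)=\frac{dr\,d\theta}{2\pi},\qquad dA(z)=2r\,dm(z),
\]
the second of which is the normalized area measure on $\D$.

\section{Definitions and basic facts}

\begin{definition}
Let $1<p,q<\infty$. The space $L^q_p=L^q(\T,L^p[0,1])$ consists of the
measurable functions $f$ on $\D$ for which
\[
\rho_{p,q}(f)=\left(\int_0^{2\pi}\left(\int_0^1|f(re^{i\theta})|^p\,dr\right)^{q/p}
\frac{d\theta}{2\pi}\right)^{1/q}<\infty .
\]
The space $RM(p,q)$ is the subspace of analytic functions in $L^q_p$.
\end{definition}

H\"older's inequality, first in $r$ and then in $\theta$, gives
\begin{equation}\label{eq:pairing}
\int_\D|fg|\,dm\le\rho_{p,q}(f)\,\rho_{p',q'}(g).
\end{equation}
In particular, $L^q_p\subset L^1(m)\subset L^1(A)$. Moreover, every measurable
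$h\ge0$ satisfies
\begin{equation}\label{eq:norming}
\rho_{p,q}(h)=\sup\left\{\int_\D hg\,dm:\ g\ge0,\ \rho_{p',q'}(g)\le1\right\}.
\end{equation}
Indeed, suppose that $h$ is bounded, and let $N(\theta)$ be the $L^p[0,1]$ norm
of $r\mapsto h(re^{i\theta})$. The function $g=h^{p-1}N^{q-p}$, taken to be $0$
where $N=0$, satisfies $\int hg\,dm=\rho_{p,q}(h)^q$ and
$\rho_{p',q'}(g)=\rho_{p,q}(h)^{q-1}$. The general case follows by monotone
convergence.

For $0\le b\in L^1(\T)$, the radial maximal function of its Poisson integral is
\[
b^*(\varphi)=\sup_{0\le t<1}\int_0^{2\pi}
\frac{1-t^2}{|1-te^{i(\theta-\varphi)}|^2}\,b(\theta)\,\frac{d\theta}{2\pi}.
\]
The only result that we quote in the proof of the boundedness of the projection
is the maximal theorem of Hardy and Littlewood.

\begin{theorem}[{\cite{HL}; see \cite[Theorem 1.8]{Duren}}]\label{thm:HL}
For $1<q<\infty$ there is a constant $M_q$ such that $\|b^*\|_q\le M_q\|b\|_q$
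for all $0\le b\in L^q(\T)$.
\end{theorem}

For the duality we also need the standard description of the dual of $L^q_p$.

\begin{theorem}[{\cite[Theorem 1, p.~304]{BP}}]\label{thm:BP}
Let $1<p,q<\infty$. Every bounded linear functional $\Lambda$ on $L^q_p$ has the
form $\Lambda(f)=\int_\D f\overline h\,dm$, where $h\in L^{q'}_{p'}$ and
$\rho_{p',q'}(h)=\|\Lambda\|$.
\end{theorem}

\section{Bergman projection}

The Bergman projection of $f\in L^1(A)$ is the analytic function
\[
Pf(z)=\int_\D\frac{f(w)}{(1-z\overline w)^2}\,dA(w),\qquad z\in\D.
\]
For $1<p,q<\infty$ we put
\[
C_{p,q}=pp'\,M_{q'}^{1/p}M_q^{1/p'},
\]
and we note that $C_{p',q'}=C_{p,q}$.

\begin{theorem}\label{thm:main}
Let $1<p,q<\infty$. Then $P$ is a bounded projection from $L^q(\T,L^p[0,1])$
onto $RM(p,q)$, of norm at most $2C_{p,q}$.
\end{theorem}

We begin with the Schur integral, in which we allow an arbitrary function of the
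angle.

\begin{lemma}\label{lem:schur}
Let $0<\alpha<1$ and $0\le b\in L^1(\T)$. Then, for every $w=se^{i\varphi}\in\D$,
\[
\int_\D\left(\frac{1-s}{1-r}\right)^{\alpha}
\frac{b(\theta)}{|1-z\overline w|^2}\,dm(z)
\le\frac{b^*(\varphi)}{\alpha(1-\alpha)}.
\]
\end{lemma}

\begin{proof}
Since $z\overline w=rse^{i(\theta-\varphi)}$, the definition of $b^*$ with
$t=rs$ gives
\[
\int_0^{2\pi}\frac{b(\theta)}{|1-z\overline w|^2}\,\frac{d\theta}{2\pi}
\le\frac{b^*(\varphi)}{1-r^2s^2}\le\frac{b^*(\varphi)}{\max\{1-r,1-s\}}.
\]
To integrate in $r$, substitute $1-r=(1-s)x$:
\[
\int_0^1\left(\frac{1-s}{1-r}\right)^{\alpha}\frac{dr}{\max\{1-r,1-s\}}
\le\int_0^\infty\frac{x^{-\alpha}\,dx}{\max\{x,1\}}
=\frac1{\alpha(1-\alpha)}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:bilinear}
Let $1<p,q<\infty$, and let $f\in L^q_p$ and $g\in L^{q'}_{p'}$ be nonnegative.
Then
\[
I:=\int_\D\int_\D\frac{f(w)\,g(z)}{|1-z\overline w|^2}\,dm(w)\,dm(z)
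\le C_{p,q}\,\rho_{p,q}(f)\,\rho_{p',q'}(g).
\]
\end{proposition}

\begin{proof}
Consider the radial norms
\[
a(\varphi)=\left(\int_0^1f(se^{i\varphi})^p\,ds\right)^{1/p},\qquad
b(\theta)=\left(\int_0^1g(re^{i\theta})^{p'}\,dr\right)^{1/p'},
\]
so that $\|a\|_q=\rho_{p,q}(f)$ and $\|b\|_{q'}=\rho_{p',q'}(g)$. Put
$F(w)=f(w)/a(\varphi)$ and $G(z)=g(z)/b(\theta)$, with the value $0$ where the
denominator is $0$ or $\infty$. Then $f=aF$ and $g=bG$ almost everywhere, and on
every radius
\begin{equation}\label{eq:normalized}
\int_0^1F(se^{i\varphi})^p\,ds\le1,\qquad\int_0^1G(re^{i\theta})^{p'}\,dr\le1.
\end{equation}
On $\D\times\D$, define
\[
d\nu=\frac{a(\varphi)\,b(\theta)}{|1-z\overline w|^2}\,dm(w)\,dm(z),
\qquad u=\frac{1-s}{1-r}.
\]
Writing $FG=(Fu^{1/(pp')})(Gu^{-1/(pp')})$ and applying H\"older's inequality, we
get
\begin{equation}\label{eq:holder}
I=\int F(w)G(z)\,d\nu\le
\left(\int F(w)^p\,u^{1/p'}\,d\nu\right)^{1/p}
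\left(\int G(z)^{p'}\,u^{-1/p}\,d\nu\right)^{1/p'}.
\end{equation}
In the first factor we integrate in $z$, using Lemma~\ref{lem:schur} with
$\alpha=1/p'$, and then in $s$, using \eqref{eq:normalized}:
\[
\int F(w)^p\,u^{1/p'}\,d\nu
\le pp'\int_\D F(w)^p\,a(\varphi)\,b^*(\varphi)\,dm(w)
\le pp'\,\|ab^*\|_1.
\]
In the second factor we exchange the roles of $z$ and $w$, which leaves
$|1-z\overline w|$ unchanged. Lemma~\ref{lem:schur}, for the function $a$ and
$\alpha=1/p$, gives
\[
\int G(z)^{p'}\,u^{-1/p}\,d\nu
\le pp'\int_\D G(z)^{p'}\,a^*(\theta)\,b(\theta)\,dm(z)
\le pp'\,\|a^*b\|_1.
\]
Therefore, by H\"older's inequality on $\T$ and Theorem~\ref{thm:HL},
\[
I\le pp'\,\|ab^*\|_1^{1/p}\,\|a^*b\|_1^{1/p'}
\le pp'\,M_{q'}^{1/p}M_q^{1/p'}\,\|a\|_q\,\|b\|_{q'}.\qedhere
\]
\end{proof}

\begin{remark}
If $a$ and $b$ are constant, this is the usual Schur test on $L^p$. In general,
the normalization separates the two exponents: $p$ is handled by
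\eqref{eq:normalized}, and $q$ enters only in the last line, which concerns two
scalar functions on the circle.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $f\in L^q_p$, let
\[
Sf(z)=\int_\D\frac{|f(w)|}{|1-z\overline w|^2}\,dm(w).
\]
Proposition~\ref{prop:bilinear} and \eqref{eq:norming} give
\begin{equation}\label{eq:S}
\rho_{p,q}(Sf)\le C_{p,q}\,\rho_{p,q}(f).
\end{equation}
Since $Pf$ is analytic and $|Pf|\le2Sf$, the operator $P$ maps $L^q_p$ into
$RM(p,q)$ with norm at most $2C_{p,q}$.

It remains to check that $P$ fixes every $f(z)=\sum_{n\ge0}c_nz^n$ in $RM(p,q)$.
As $f\in L^1(A)$, we may integrate first in $\varphi$. The expansion
$(1-z\overline w)^{-2}=\sum_{n\ge0}(n+1)z^n\overline w^{\,n}$ yields
\[
Pf(z)=\int_0^1\sum_{n\ge0}(n+1)c_nz^ns^{2n}\,2s\,ds=f(z),
\]
where termwise integration is allowed because
$\sum_n(n+1)|c_n||z|^n<\infty$.
\end{proof}

The description of the dual now follows by the usual Hahn--Banach argument, as
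in \cite{ACR}.

\begin{corollary}\label{cor:dual}
Let $1<p,q<\infty$. For $g\in RM(p',q')$, define
\[
\lambda_g(f)=\int_\D f\,\overline g\,dA,\qquad f\in RM(p,q).
\]
Then $g\mapsto\lambda_g$ is a conjugate-linear isomorphism from $RM(p',q')$ onto
$RM(p,q)^*$, and
\[
C_{p,q}^{-1}\,\rho_{p',q'}(g)\le\|\lambda_g\|\le2\,\rho_{p',q'}(g).
\]
\end{corollary}

\begin{proof}
The upper bound follows from \eqref{eq:pairing}. If $g(z)=\sum_n d_nz^n$, then
$\lambda_g(z^n)=\overline{d_n}/(n+1)$, so the map $g\mapsto\lambda_g$ is
injective.

Let $\lambda\in RM(p,q)^*$. By the Hahn--Banach theorem and
Theorem~\ref{thm:BP}, there is $h\in L^{q'}_{p'}$ such that
$\rho_{p',q'}(h)=\|\lambda\|$ and $\lambda(f)=\int_\D f\overline h\,dm$ for all
$f\in RM(p,q)$. The function
\[
g(w)=\int_\D\frac{h(z)}{(1-w\overline z)^2}\,dm(z)
\]
is analytic and $|g|\le Sh$. Hence \eqref{eq:S}, for the exponents $p',q'$, gives
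$\rho_{p',q'}(g)\le C_{p,q}\|\lambda\|$. For $f\in RM(p,q)$ we have $f=Pf$, and
so
\[
\lambda(f)=\int_\D\int_\D\frac{f(w)\,\overline{h(z)}}{(1-z\overline w)^2}
\,dA(w)\,dm(z)=\int_\D f(w)\,\overline{g(w)}\,dA(w).
\]
Fubini's theorem applies because the double integral converges absolutely, by
Proposition~\ref{prop:bilinear}. Thus $\lambda=\lambda_g$, which proves
surjectivity and, together with injectivity, the lower bound.
\end{proof}

\end{document}
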